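# A Sharp Universal Bound on Extremal Dependence in Spatial Markov Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

Random scale models obtain asymptotic dependence from a variable shared by all sites, which prevents independence at long range. Markov random fields are the standard way to localize a spatial model, and Markov chains can belong to either dependence class. We show that this freedom is lost in space. We consider stationary lattice fields that are confined, meaning that an abnormal state over a whole region has probability exponentially small in its size. For a totally positive Markov field of any finite range, we prove that the tail coefficients at any two linearly independent lags satisfy $\{1-\log\chi_{h_1}(u)\}\{1-\log\chi_{h_2}(u)\}\ge\kappa\log\{1/(1-u)\}$. Asymptotic dependence is therefore possible along at most one direction. For symmetric nearest-neighbor fields in the plane, with arbitrary states and interactions of either sign, we prove that every function of the state satisfies $\chi_h(u)\le C\exp[-\kappa\{-\log(1-u)\}^{1/2}]$ at all nonzero lags. An explicit model shows that both bounds are sharp up to constants. Neither result assumes a domain of attraction or a parametric form. In particular, a Gaussian scale mixture whose scale is localized by such a nearest-neighbor field is asymptotically independent, however heavy the tail of the scale.

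**Keywords:** asymptotic dependence and independence; auto-model; Markov random field; random scale model; reflection positivity; total positivity.

## 1 Introduction

### 1.1 Motivation

Huser, Opitz and Thibaud (2017) studied the Gaussian scale mixture $X(s)=RW(s)$. They showed that it is asymptotically independent when $R$ has a Weibull-type tail and asymptotically dependent when $R$ is regularly varying. This gave spatial models in which the data select the dependence class, a program continued by Huser and Wadsworth (2019). They also pointed out the drawback: all sites share $R$, so distant sites stay dependent. Later work localizes the scale through random partitions or compactly supported basis functions (Morris et al., 2017; Hazra et al., 2021; Shi et al., 2024).

The classical way to localize a spatial model is the Markov property (Besag, 1974; Rue and Held, 2005). In time, it is fully compatible with asymptotic dependence, since any copula can link successive values of a stationary Markov chain (Smith, 1992; Smith et al., 1997). Tail limits of asymptotically dependent Markov fields are also known on trees (Segers, 2020), block graphs (Asenova and Segers, 2023) and decomposable graphs (Casey and Papastathopoulos, 2023). Papastathopoulos and Wadsworth (2026) treat block graphs in the geometric framework. All these graphs can be assembled one clique at a time, which a planar lattice cannot.

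Engelke and Hitz (2020) allow general graphs by imposing conditional independence directly on the limit model. Total positivity arises naturally in their framework (Röttger et al., 2023), and Bolin et al. (2025) develop sparse spatial versions. These works do not decide whether a stationary Markov field on a lattice can itself have such tails. The closest negative result we know is that of Papastathopoulos and Strokorb (2016): for max-stable laws with positive continuous densities, conditional independence implies independence. It concerns exactly max-stable laws, and says nothing about the fields in their domains of attraction.

We prove that two broad classes of Markov random fields cannot bridge the dependence classes in space. The first consists of totally positive fields of any finite range. The second consists of symmetric nearest-neighbor fields in the plane, including hidden Markov fields. In both cases we assume a large deviation condition, which we call confinement. For lattice-symmetric fields in either class, the conclusion is the bound

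$$\chi_h(u)\le C\exp\Big[-\kappa\Big\{\log\frac1{1-u}\Big\}^{1/2}\Big],\tag{1}$$

and the exponent $1/2$ cannot be improved in the plane. Confined Markov chains obey no such bound.

The square root has a heuristic explanation. An event of probability $e^{-T}$ can disturb an area of order at most $T$. If its cost is spread locally over a region of diameter $T^{1/2}$, then widening its summit by one site costs about $T^{1/2}$. The proofs make this precise in two different ways. One uses the four functions theorem (Ahlswede and Daykin, 1978; Karlin and Rinott, 1980). The other uses reflection positivity (Fröhlich et al., 1978), including reflections in diagonal lines as in Messager and Miracle-Solé (1977).

Tail coefficients are recalled in §1.2, and the models are defined in §2. In §3 we state the main results, describe their consequences and examine the assumptions. Section 4 lists open questions. All proofs are in the Appendix.

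### 1.2 Tail coefficients

Let $X=(X_s)_{s\in\mathbb Z^d}$ be stationary with continuous marginal distribution $F$, and put $U_s=F(X_s)$. For a lag $h\ne0$ and $u\in(0,1)$, define

$$\chi_h(u)=\Pr(U_h>u\mid U_0>u),\qquad T=T(u)=-\log(1-u).$$

The field is asymptotically independent at lag $h$ if $\chi_h(u)\to0$ as $u\to1$. We call it asymptotically dependent at lag $h$ if $\liminf_{u\to1}\chi_h(u)>0$, without requiring a limit. The second coefficient of Coles et al. (1999) is $\bar\chi_h(u)=2T/\{T-\log\chi_h(u)\}-1$.

## 2 Markov random field models

### 2.1 Definition

For a finite set $\Lambda\subset\mathbb Z^d$, let $\partial\Lambda$ be the set of sites outside $\Lambda$ within $\ell_\infty$-distance $m$ of it. A field $X$ is *Markov of range $m$* if, for every finite $\Lambda$, the conditional law of $X_\Lambda$ given all other values depends only on $X_{\partial\Lambda}$.

A real-valued field is *totally positive* if its finite-dimensional laws have densities $p$, with respect to product measures, such that

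$$p(x\vee y)\,p(x\wedge y)\ge p(x)\,p(y).$$

This is the MTP$_2$ property of Karlin and Rinott (1980). It covers Gaussian fields with nonnegative partial correlations and non-Gaussian models built from attractive interactions.

Our second class lives on $\mathbb Z^2$, with values in an arbitrary standard Borel space $\mathcal E$. A *mirror* is a line $x=j$, $y=j$, $x+y=j$ or $x-y=j$, with $j\in\mathbb Z$.

**Definition 1 (Symmetric auto-model).** A field $Z=(Z_s)_{s\in\mathbb Z^2}$ is a symmetric auto-model if the following hold.

- **(A1)** Its law is invariant under translations and under reflections in mirrors.
- **(A2)** There are a $\sigma$-finite measure $\lambda$ on $\mathcal E$ and a symmetric kernel $k:\mathcal E^2\to[0,\infty)$ such that, for every finite $\Lambda$, the conditional law of $Z_\Lambda$ given all other values is proportional to
$$\prod_{\{s,t\}}k(z_s,z_t)\prod_{s\in\Lambda}\lambda(\mathrm dz_s).$$
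The first product is over nearest-neighbor pairs that meet $\Lambda$.
- **(A3)** If $\theta$ is the reflection in a mirror, and $G$ is a bounded function of the values in one closed half-plane bounded by that mirror, then $\mathrm E(G\cdot\theta G)\ge0$.

Condition (A3) is reflection positivity. It follows from (A1) and the global Markov property, because the expectation then equals $\mathrm E\{\mathrm E(G\mid Z\text{ on the mirror})^2\}$. It also passes to weak limits. It therefore holds whenever the finite models with a constant boundary value converge to $Z$ along every increasing sequence of domains exhausting $\mathbb Z^2$.

### 2.2 Confinement

Put $\Lambda_n=\{0,\dots,n\}^d$, and call a translate of $\{0,1\}^d$ a *cell*.

**Definition 2 (Confinement).** A field $Z$ is confined to a measurable set $K$ if there is $c>0$ such that, for all large $n$,

$$\Pr(\text{no cell of }\Lambda_n\text{ has all its values in }K)\le\exp(-cn^d).\tag{2}$$

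For totally positive fields we need only a weaker, one-sided version: for some $a\in(0,1)$, some $c>0$ and all large $n$,

$$\Pr(U_s>a\text{ for all }s\in\Lambda_n)\le\exp(-cn^d).\tag{3}$$

These conditions concern one fixed moderate level and large regions. They place no restriction on the marginal tail. Condition (2) holds for every field that is exactly independent beyond a finite distance, provided a cell has positive probability of taking all its values in $K$. It also holds if the proportion of sites outside $K$ exceeds $2^{-d-1}$ with probability at most $\exp(-cn^d)$. Gaussian fields with bounded spectral density have this property for a large interval $K$.

In totally positive families with an intercept, confinement is automatic away from the boundary of the parameter space.

**Proposition 3 (Confinement at interior parameter values).** *Let $P_{N,\beta}$ be the law of a real field on the torus $(\mathbb Z/N\mathbb Z)^d$ with density proportional to*

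$$p_N(x)\exp\Big\{\beta\sum_sg(x_s)\Big\},$$

*where $p_N$ is a translation-invariant MTP$_2$ density and $g$ is bounded and strictly increasing. Suppose that the one-site margins of $P_{N,\beta'}$ are tight, and let $\beta<\beta'$. Then (3) holds for every weak limit point of $P_{N,\beta}$, as $N\to\infty$, whose margins are continuous and unbounded above.*

## 3 Tail behavior of Markov random fields

### 3.1 Asymptotic independence

Our first result needs no symmetry beyond stationarity.

**Theorem 4 (Totally positive Markov fields).** *Let $X$ be a stationary, totally positive Markov field of finite range on $\mathbb Z^d$, $d\ge2$, with continuous margins, and suppose that (3) holds. For any linearly independent $h_1,h_2\in\mathbb Z^d$ there is $\kappa>0$ such that*

$$\{1-\log\chi_{h_1}(u)\}\{1-\log\chi_{h_2}(u)\}\ge\kappa\log\frac1{1-u},\qquad a<u<1.\tag{4}$$

Suppose that $X$ is asymptotically dependent at some lag $h_1$. Then (4) gives $\chi_{h_2}(u)=O\{(1-u)^\delta\}$, for some $\delta>0$, at every lag $h_2$ not parallel to $h_1$.

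Suppose instead that the law of $X$ is invariant under the symmetries of the lattice. Taking $h_2$ to be a non-parallel image of $h_1$ then shows that (1) holds at every nonzero lag.

For nearest-neighbor fields in the plane, positive dependence can be dropped, and the result applies to all rare events at once.

**Theorem 5 (Nearest-neighbor fields).** *Let $Z$ be a symmetric auto-model on $\mathbb Z^2$. Suppose that it is confined to a set $K$, and that $k$ is bounded away from zero and infinity on $K\times K$. Then there are $C,\kappa>0$ such that, for all $h\neq0$ and all measurable $A,B\subset\mathcal E$ with $\varepsilon=\Pr(Z_0\in A)>0$,*

$$\Pr(Z_0\in A,\,Z_h\in B)\le C\exp\big\{-\kappa(\log1/\varepsilon)^{1/2}\big\}\,\{\Pr(Z_0\in A)\Pr(Z_0\in B)\}^{1/2}.\tag{5}$$

*In particular, every field $X_s=\psi(Z_s)$ with continuous margins satisfies (1), with constants that do not depend on $\psi$ or $h$.*

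If $k$ is positive and continuous, the condition on the kernel holds for every compact $K$. Nothing is assumed about $k$ outside $K\times K$, so extreme states may attract each other arbitrarily strongly.

**Theorem 6 (Sharpness).** *There is a real-valued field on $\mathbb Z^2$ that satisfies the assumptions of both Theorems 4 and 5, and a sequence $u_j\to1$, such that*

$$\chi_{e_1}(u_j)=\chi_{e_2}(u_j)\ge\exp\{-70\,T(u_j)^{1/2}\},$$

*where $e_1,e_2$ are the unit vectors.*

In this example $\bar\chi_{e_1}(u_j)\to1$, so these fields can reach the boundary between the two dependence classes. Independent copies placed in parallel planes show that (4) is sharp in every dimension $d\geq2$.

### 3.2 Consequences for modeling

*Local scale mixtures.* Let $X_s=R_sW_s$, where $W$ is a symmetric first-order Gaussian conditional autoregression with bounded spectral density, and $R$ is an independent positive symmetric auto-model. Assume that the kernel of $R$ is bounded away from zero and infinity on $K\times K$. Assume also that more than $1/20$ of the values of $R$ in $\Lambda_n$ fall outside $K$ with probability at most $e^{-cn^2}$.

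Then $(R_s,W_s)$ is a confined symmetric auto-model with the product kernel, so $X$ satisfies (1). This is true even if $R_s$ has a Pareto tail. The asymptotic dependence in Theorem 3 of Huser et al. (2017) thus does not survive this localization. Conditionally independent observation layers do not change the conclusion, because independent uniform variables can be appended to the state.

*Limit models.* Hüsler–Reiss and extremal-$t$ models have positive tail dependence for every pair. They cannot describe the joint tail of any two sites of a field covered by Theorem 5, or of any three non-collinear sites of a field covered by Theorem 4. This applies in particular to Hüsler–Reiss graphical models on the lattice.

*Parametric bridges.* For inference, one would like both dependence classes to occur in the interior of the parameter space. Consider a family as in Proposition 3 whose limits are totally positive Markov fields. Asymptotic dependence in two directions cannot occur at any intercept smaller than one for which the torus models are tight.

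### 3.3 Role of the assumptions

In the following examples, the variables $V_s$ are independent and uniform on $(0,1)$.

*One direction.* Let $Y$ be the stationary chain on $\{0,1,\dots\}$ that moves up with probability $1/8$, moves down from positive states with probability $1/4$, and otherwise stays in place. Then $\Pr(Y_0\ge j)=2^{-j}$. The process $Y_s+V_s$ is Markov, totally positive and confined, and $\chi_1(u)\ge3/8$ for all $u$. Independent copies along the rows of $\mathbb Z^2$ give a field that satisfies the assumptions of Theorem 4 and is asymptotically dependent along one direction.

*A global factor.* Let $X_s=N+V_s$, with $N$ independent of $V$ and $\Pr(N\ge j)=2^{-j}$. This is a totally positive symmetric auto-model, with kernel $k(x,x')=I(\lfloor x\rfloor=\lfloor x'\rfloor)$. It has $\chi_h(u)\ge1/2$ at all lags. Confinement therefore cannot be omitted from either theorem.

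*Longer range without positivity.* Tile $\mathbb Z^2$ by single sites and adjacent pairs according to a lattice-symmetric monomer–dimer measure (Heilmann and Lieb, 1972). Give each tile an independent uniform mark, and let $X_s$ be the mark of the tile containing $s$.

Ties identify the pairs, so $X$ is Markov of range two. Cells spaced three sites apart share no tile, so $X$ is confined to $[0,a]$ for $a>3/4$. Neighbors are asymptotically dependent, and all other pairs of values are independent. Hence total positivity cannot be omitted from Theorem 4, and the nearest-neighbor structure cannot be omitted from Theorem 5.

## 4 Discussion

Within the two classes studied here, the Markov property and confinement decide the dependence class of a lattice-symmetric field, whatever the details of its interactions. A confined, lattice-symmetric Markov model in the plane with local asymptotic dependence must use interactions beyond nearest neighbors and must also violate total positivity. The last example of §3.3 shows that these two departures are enough.

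Confinement is a real restriction. A moving average of Pareto noise with an exponentially decaying kernel violates it, since one shock covers $\Lambda_n$ with probability $e^{-O(n)}$. We have not shown that exponential decay of correlations can replace (2) or (3). We also leave open the extension of Theorem 5 to higher dimensions, and the best exponent in (1) for fully symmetric fields with $d\ge3$. Our results do not cover irregular meshes, non-stationary fields or continuous space.

## Appendix: Proofs

We begin with four lemmas. The first two concern a stationary totally positive field. For a finite set $D$ and $v\in(0,1)$, write

$$H_v(D)=\{U_s>v\text{ for all }s\in D\},\qquad f_v(D)=-\log\Pr\{H_v(D)\}.$$

We use the four functions theorem (Karlin and Rinott, 1980, Theorem 2.1) in the following form. Let $A_1,\dots,A_4$ be Borel events involving finitely many sites. If $x\vee y\in A_3$ and $x\wedge y\in A_4$ whenever $x\in A_1$ and $y\in A_2$, then

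$$\Pr(A_1)\Pr(A_2)\le\Pr(A_3)\Pr(A_4).\tag{6}$$

**Lemma 7 (Consequences of total positivity).** *Let $u,a\in(0,1)$, and let $D,D',S$ be finite.*

1. *$f_u(D\cup D')+f_u(D\cap D')\le f_u(D)+f_u(D')$. In particular, $f_u(D)\le|D|\,T(u)$.*
2. *$\Pr\{U_s>a\mid H_u(D)\}$ is nondecreasing in $D$.*
3. *Given $H_u(D)$, the probability that $U_s>a$ for all $s\in S$ is at least the product of the one-site conditional probabilities. The same holds for the events $U_s\le a$.*
4. *Almost surely on the event $\{U_s\le a\text{ for all }s\in S\}$, we have $\Pr(U_0>u\mid U_S)\le(1-u)(1-a)^{-|S|}$.*

*Proof.* Each part is an application of (6).

For part 1, take the events $H_u(D)$, $H_u(D')$, $H_u(D\cup D')$ and $H_u(D\cap D')$.

For part 2, let $D\subset D'$ and take $H_u(D)\cap\{U_s>a\}$, $H_u(D')$, $H_u(D')\cap\{U_s>a\}$ and $H_u(D)$.

For part 3, let $A_1$ and $A_2$ be the intersections of $H_u(D)$ with the required event on two subsets of $S$. In the first case, maxima lie in $A_1\cap A_2$ and minima lie in $H_u(D)$. In the second case these roles are exchanged. Induction on $|S|$ gives the claim.

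For part 4, let $B\subset[0,a]^S$ be a Borel set and take $\{U_0>u,U_S\in B\}$, $H_a(S)$, $\{U_0>u\}$ and $\{U_S\in B\}$. Then use $\Pr\{H_a(S)\}\ge(1-a)^{|S|}$. ∎

The next lemma is a form of the standard Shearer-type inequality for submodular functions.

**Lemma 8 (From boxes to arbitrary sets).** *Under (3), $f_a(D)\ge c|D|$ for every finite $D$.*

*Proof.* Put $\Delta(s\mid B)=f_a(B\cup\{s\})-f_a(B)\geq0$. By Lemma 7(1), this is nonincreasing in $B$. Order $\mathbb Z^d$ lexicographically, let $B_0=\{t\in D-D:t<0\}$, and put $\Delta_0=\Delta(0\mid B_0)$.

The predecessors of $s$ in $D$ lie in $s+B_0$. Adding the sites of $D$ in order therefore gives $f_a(D)\ge|D|\Delta_0$.

For all but $O(n^{d-1})$ sites $s\in\Lambda_n$, the predecessors of $s$ in $\Lambda_n$ include $s+B_0$. Hence $f_a(\Lambda_n)\le(n+1)^d\Delta_0+O(n^{d-1})$, and (3) gives $\Delta_0\ge c$. ∎

The remaining lemmas concern a symmetric auto-model. By (A3) and the Cauchy–Schwarz inequality, any event $E$ determined by a closed half-plane bounded by a mirror satisfies

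$$\Pr(E\cap\theta E)\ge\Pr(E)^2.\tag{7}$$

Let $\ell_j$, $j\in\mathbb Z$, be equally spaced parallel mirrors, with reflections $\theta_j$. The $j$th strip is the closed region between $\ell_{j-1}$ and $\ell_j$. An event $E$ determined by one strip generates, by successive reflections, an event $E^j$ in each strip, with $E^{j+1}=\theta_jE^j$. Define

$$\|E\|=\limsup_{n\to\infty}\Pr(E^1\cap\dots\cap E^n)^{1/n}.$$

The probabilities decrease with $n$, and $E^{j+2}$ is a translate of $E^j$. So $\|E\|$ does not depend on the starting strip, and it can be computed along any arithmetic progression of $n$.

The following is the classical multiple reflection bound (Fröhlich et al., 1978; Glimm and Jaffe, 1987). We include a proof in the form that we need.

**Lemma 9 (Multiple reflections).**

1. *If $E_j$ is determined by the $j$th strip, then $\Pr(E_1\cap\dots\cap E_n)\le\prod_j\|E_j\|$.*
2. *If $E$ and $E'$ are determined by the same strip, then $\|E\cup E'\|\le\|E\|+\|E'\|$.*
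3. *Let $E$ be determined by $\ell_0$ and regarded as an event of the first strip. Let $E'$ be determined by the closed half-plane beyond $\ell_1$. Then $\Pr(E\cap E')\le\|E\|\{\Pr(E)\Pr(E')\}^{1/2}$.*

*Proof.* For bounded functions of the half-plane beyond $\ell_j$, put $\langle G,G'\rangle_j=\mathrm E(\theta_jG\cdot G')$. This form is symmetric and positive semidefinite. Let $|G|_j$ be its seminorm. We claim that, for an event $E$ of the first strip and a bounded function $G$ of the half-plane beyond $\ell_1$,

$$|1_EG|_0\le\|E\|\,|G|_1.\tag{8}$$

Let $\tau=\theta_1\theta_0=\theta_2\theta_1$ be the translation by two strips, and define $QG=1_{E^2\cap E^3}\,\tau G$. Invariance under $\tau$ gives $|1_EG|_0^2=\langle G,QG\rangle_1$. Invariance under $\theta_2$ shows that $Q$ is symmetric for $\langle\cdot,\cdot\rangle_1$. Applying the Cauchy–Schwarz inequality $i$ times yields

$$\langle G,QG\rangle_1\le|G|_1^{\,2-2^{1-i}}\,\langle G,Q^{2^i}G\rangle_1^{\,2^{-i}}.$$

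Moreover, $\langle G,Q^nG\rangle_1\le(\sup|G|)^2\Pr(E^2\cap\dots\cap E^{2n+1})$. Letting $i\to\infty$ proves (8).

For part 1, write the probability as $\langle1,1_{E_1}\cdots1_{E_n}\rangle_0$ and apply (8) in each strip.

For part 2, expand $\bigcap_{j\le n}(E^j\cup E'^j)$ into $2^n$ intersections. By part 1, its probability is at most $(\|E\|+\|E'\|)^n$.

For part 3, note that $\theta_0E=E$. Hence $\Pr(E\cap E')=\langle1_E,1_E1_{E'}\rangle_0\le\Pr(E)^{1/2}\|E\|\,|1_{E'}|_1$, and $|1_{E'}|_1^2\le\Pr(E')$. ∎

For $r\ge2$, define

$$\begin{aligned}
B_r&=\{s:\|s\|_\infty\le r-1\},\\
D_r&=\{(x,y):y\in\{r-1,r\},\ |x|\le y\},\\
J_r&=\{Z_s\in K\text{ whenever }\|s\|_\infty\in\{r-1,r\}\}.
\end{aligned}$$

Thus $J_r$ requires values in $K$ on a square frame of thickness two, and $D_r$ is the top side of that frame. Reflecting $D_r$ in the line $x+y=0$, and then reflecting the union in the line $y=x$, produces the whole frame.

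**Lemma 10 (A rare value inside a frame).** *Under the assumptions of Theorem 5, there is $b\ge1$ such that, for all $r\ge2$ and all measurable $A$,*

$$\Pr(\{Z_0\in A\}\cap J_r\mid Z_s,\ s\notin B_r)\le b^r\Pr(Z_0\in A)\quad\text{almost surely}.$$

*Proof.* Let $q$ be the probability that a given cell has all its values in $K$. By (2), $q>0$. By (7), a row of $2^i$ cells has all its values in $K$ with probability at least $q^{2^i}$. Choosing $2r\le2^i<4r$ shows that $Z\in K$ on $D_r$ with probability at least $q^{4r}$. Two diagonal reflections then give $\Pr(J_r)\ge q^{16r}$.

Write $J_r=I\cap O$, where $I$ concerns the inner ring $\|s\|_\infty=r-1$ and $O$ concerns the outer ring. Let $\omega$ be the measure on $\mathcal E^{B_r}$ obtained from (A2) by keeping only the pairs inside $B_r$. Choose $M\geq 1$ with $M^{-1}\le k\le M$ on $K\times K$.

At most $8r$ pairs join $B_r$ to its complement. On $J_r$, the product of their kernel factors lies in $[M^{-8r},M^{8r}]$. Since $\Pr(J_r)>0$, it follows that $0<\omega(I)<\infty$. Put $\rho=\omega(\{z_0\in A\}\cap I)/\omega(I)$, and let $\mathcal F$ be generated by the values outside $B_r$. On $O$, (A2) gives

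$$M^{-16r}\rho\,\Pr(I\mid\mathcal F)\le\Pr(\{Z_0\in A\}\cap I\mid\mathcal F)\le M^{16r}\rho.$$

Integrating the left inequality over $O$ gives $\rho\le M^{16r}\Pr(Z_0\in A)/\Pr(J_r)$. The right inequality now proves the lemma with $b=M^{32}q^{-16}$. ∎

**Proof of Proposition 3.** Put $\delta=\beta'-\beta$. By tightness and strict monotonicity of $g$, there are $t\in\mathbb R$ and $\gamma>0$ such that $g(t)\ge\mathrm E_{N,\beta'}g(x_0)+\gamma$ for all $N$. Jensen's inequality, applied to the denominator below, gives

$$P_{N,\beta}(x>t\text{ everywhere})=\frac{\mathrm E_{N,\beta'}\big\{e^{-\delta\sum_sg(x_s)};\,x>t\text{ everywhere}\big\}}{\mathrm E_{N,\beta'}\big\{e^{-\delta\sum_sg(x_s)}\big\}}\le e^{-\delta\gamma N^d}.$$

The law $P_{N,\beta}$ is MTP$_2$, and the torus is covered by $\lceil N/n\rceil^d$ translates of $\Lambda_n$. By (6),

$$P_{N,\beta}(x>t\text{ on }\Lambda_n)^{\lceil N/n\rceil^d}\le e^{-\delta\gamma N^d}.$$

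The event on the left is open. Every weak limit point $X$ therefore satisfies $\Pr(X>t\text{ on }\Lambda_n)\le e^{-\delta\gamma n^d}$. This is (3) with $a=F(t)\in(0,1)$. ∎

**Proof of Theorem 4.** Fix $u\in(a,1)$. Write $f=f_u$, $H=H_u$ and $C_i=1-\log\chi_{h_i}(u)\ge1$. By Lemma 7(1),

$$f(A\cup\{s+h_i\})\le f(A)+C_i,\qquad s\in A.\tag{9}$$

*Step 1: the region lifted by an exceedance.* For a finite set $A$, define

$$\Gamma(A)=\big\{s:\Pr\{U_s>a\mid H(A)\}>e^{-c/2}\big\}.$$

This set contains $A$, and the map $\Gamma$ commutes with translations. By Lemma 7(2), $\Gamma(A)$ increases with $A$. For finite $D\subset\Gamma(A)$, Lemmas 8 and 7(3) give

$$e^{-c|D|}\ge\Pr\{H_a(D)\}\ge e^{-f(A)}e^{-c|D|/2}.$$

Hence

$$|\Gamma(A)|\le2f(A)/c.\tag{10}$$

*Step 2: sweeping along a lag.* Fix any site $y\ne0$ and put $\Gamma=\Gamma(\{0,y\})$. Let $\nu_i$ be the number of cosets of $\mathbb Zh_i$ that meet $\Gamma$. Put $n_i=\lfloor T/C_i\rfloor$ and

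$$A_i=\{0,y\}+\{0,h_i,\dots,n_ih_i\}.$$

Since $f(\{0,y\})\le2T$, inequality (9) gives $f(A_i)\le2T+2n_iC_i\le4T$.

The set $\Gamma(A_i)$ contains $\Gamma+\{0,h_i,\dots,n_ih_i\}$. It therefore has at least $\nu_i(n_i+1)\ge\nu_iT/C_i$ elements, and (10) gives $\nu_i\le8C_i/c$. A coset of $\mathbb Zh_1$ and a coset of $\mathbb Zh_2$ share at most one site. Thus, for every $y$,

$$\nu_2\le8C_2/c,\qquad|\Gamma|\le\nu_1\nu_2\le64\,C_1C_2/c^2.\tag{11}$$

*Step 3: separating two sites.* Let $m\geq1$ be the range of the field. Choose a linear functional $\varphi$ on $\mathbb R^d$ with $\varphi(h_1)=1$ and $\varphi(h_2)=0$. Let $\sigma$ be the maximum of $|\varphi(s)|$ over $\|s\|_\infty\le m$. Take

$$y=nh_1,\qquad n=\lfloor8\sigma C_2/c\rfloor+1.$$

Let $\Lambda$ be the set of sites that can be reached from $0$ inside $\Gamma$ by steps of $\ell_\infty$-length at most $m$. Along any such path from $0$ to $y$, the functional $\varphi$ would take at least $n/\sigma>8C_2/c$ distinct values. The path would then meet more than $8C_2/c$ cosets of $\mathbb Zh_2$, contrary to (11). Hence $y\notin\Lambda$.

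The set $S=\partial\Lambda$ is disjoint from $\Gamma$, and $|S|\le(2m+1)^d|\Gamma|$.

*Step 4: the Markov property.* Let $L=\{U_s\le a\text{ for all }s\in S\}$ and $p=1-e^{-c/2}$. Because $S$ avoids $\Gamma$, Lemma 7(3) gives

$$\Pr\{H(\{0,y\})\cap L\}\ge e^{-f(\{0,y\})}p^{|S|}.$$

On the other hand, condition on all values outside $\Lambda$. The Markov property and Lemma 7(4) give

$$\Pr\{H(\{0,y\})\cap L\}=\mathrm E\big\{\Pr(U_0>u\mid U_S)\,1_L\,1_{\{U_y>u\}}\big\}\le e^{-2T}(1-a)^{-|S|}.$$

By (9), $f(\{0,y\})\le T+nC_1$. Combining the last three inequalities and using (11), we obtain

$$T\le nC_1+|S|\log\frac1{p(1-a)}\le\Big\{\frac{8\sigma}c+1+\frac{64(2m+1)^d}{c^2}\log\frac1{p(1-a)}\Big\}C_1C_2.$$

The constant in braces does not depend on $u$, which proves (4). ∎

**Proof of Theorem 5.** Let $E=\{Z_0\in A\}$. We write $\|\cdot\|_{\mathrm v}$ for the quantity $\|\cdot\|$ defined by the vertical mirrors $x=j$, and regard $E$ as an event of the strip $0\le x\le1$.

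By (A1), we may assume that the first coordinate of $h$ is positive. By Lemma 9(3), it suffices to prove

$$\|E\|_{\mathrm v}\le C\exp\{-\kappa(\log1/\varepsilon)^{1/2}\}.\tag{12}$$

*Step 1: decomposition.* Fix an integer $L\ge2$. For $2\le r\le L$, let $E_r$ be the event that $E$ occurs and that the cell $\{0,1\}\times\{r-1,r\}$ has all its values in $K$. Let $N$ be the event that none of these cells has all its values in $K$. Then $E\subset N\cup\bigcup_rE_r$, so Lemma 9(2) gives

$$\|E\|_{\mathrm v}\le\|N\|_{\mathrm v}+\sum_{r=2}^L\|E_r\|_{\mathrm v}.\tag{13}$$

*Step 2: the event $N$.* The event $N^1\cap\dots\cap N^n$ says that no cell of $[0,n]\times[1,L]$ has all its values in $K$. Call its probability $p_n$.

Take $n=2^i(L-1)$, and reflect this rectangle $i$ times in its current top side. The result is a translate of $\Lambda_n$. For large $i$, (7) and (2) give $p_n^{2^i}\le e^{-cn^2}$, that is, $p_n\le e^{-cn(L-1)}$. Since $p_n$ is nonincreasing, $p_n\le e^{-cn(L-1)/2}$ for all large $n$. Hence

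$$\|N\|_{\mathrm v}\le e^{-c(L-1)/2}.\tag{14}$$

*Step 3: from vertical to diagonal strips.* Fix $r$, and let

$$G=\{Z_0\in A\}\cap\{Z_s\in K\text{ for all }s\in D_r\}.$$

This event is determined by the diamond $0\le x+y\le2r$, $0\le y-x\le2r$. Write $\|\cdot\|_{\mathrm d}$ for the quantity defined by the mirrors $x+y=2rj$.

The intersection of the first $2rn$ vertical reflections of $E_r$ imposes two requirements. First, $Z_{(x,0)}\in A$ for all even $x\in[0,2rn]$. Second, $Z\in K$ on $[0,2rn]\times\{r-1,r\}$. It therefore implies the translates of $G$ by $(2rj,0)$, for $j=1,\dots,n-1$.

These translates are determined by consecutive diagonal strips. By Lemma 9(1), their intersection has probability at most $\|G\|_{\mathrm d}^{\,n-1}$. Letting $n\to\infty$ gives

$$\|E_r\|_{\mathrm v}^{2r}\le\|G\|_{\mathrm d}.\tag{15}$$

*Step 4: closing the frames.* Let $G^1=G,G^2,\dots$ be the successive reflections of $G$ in the mirrors $x+y=2rj$. These reflections preserve $y-x$, so every $G^j$ is determined by the half-plane $y\ge x$.

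Put $o_i=(2ri,2ri)$. The event $G^{2i+1}$ is the translate of $G$ by $o_i$, and $G^{2i}$ is its reflection in the line $x+y=4ri$, which passes through $o_i$. Together with their reflections in $y=x$, these two events imply the translate $F_i$ of $\{Z_0\in A\}\cap J_r$ by $o_i$. By (7),

$$\Pr(G^1\cap\dots\cap G^{2n})^2\le\Pr(F_1\cap\dots\cap F_{n-1}).$$

For $j\ne i$, the event $F_j$ is determined by sites outside $o_i+B_r$. Applying Lemma 10 to each $i$ in turn bounds the right side by $(b^r\varepsilon)^{n-1}$. Thus $\|G\|_{\mathrm d}\le(b^r\varepsilon)^{1/4}$, and (15) gives

$$\|E_r\|_{\mathrm v}\le b^{1/8}\varepsilon^{1/(8r)}.\tag{16}$$

*Step 5: choice of $L$.* Combining (13), (14) and (16),

$$\|E\|_{\mathrm v}\le e^{-c(L-1)/2}+Lb^{1/8}\varepsilon^{1/(8L)}.$$

The choice $L=\lfloor(\log1/\varepsilon)^{1/2}\rfloor+2$ proves (12), and hence (5). Taking $A=B=\{z:F(\psi(z))>u\}$, where $F$ is the distribution function of $\psi(Z_0)$, gives (1). ∎

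**Proof of Theorem 6.** We use integer-valued Lipschitz heights with a penalty for being positive. Pyramid-shaped large deviations of a related model, the restricted solid-on-solid model, were studied by Lubetzky et al. (2016).

*Step 1: construction.* Let $w=10^{-3}$. For finite $\Lambda$, consider the functions $y:\mathbb Z^2\to\{0,1,\dots\}$ that vanish outside $\Lambda$ and differ by at most one at neighboring sites. Let $\mu_\Lambda$ give each of them probability proportional to $w^{\#\{s:y_s>0\}}$.

These functions form a lattice and the weights are products over sites, so $\mu_\Lambda$ is MTP$_2$. For $\Lambda\subset\Lambda'$, the law $\mu_\Lambda$ is $\mu_{\Lambda'}$ conditioned on a decreasing event. Hence $\mu_\Lambda$ increases stochastically with $\Lambda$.

Fix a finite nonempty set $D$. On the event that $y>0$ on $D$, let $\mathcal C$ be the union of the connected components of $\{y>0\}$ that meet $D$. We make three observations.

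- A given set $\mathcal C$ of size $n$ carries at most $3^n$ admissible height patterns, as one sees by filling it in from its zero boundary.
- Setting the heights on $\mathcal C$ to zero gives an admissible function and multiplies the weight by $w^{-n}$.
- There are at most $16^n$ possible sets $\mathcal C$ of size $n$, as one sees by exploring from $D$ and recording, for each site, which of its four neighbors belong to $\mathcal C$.

Therefore

$$\mu_\Lambda(y>0\text{ on }D)\le\sum_{n\ge|D|}(48w)^n\le2\cdot20^{-|D|}.\tag{17}$$

If $y_0\ge j$, then $y>0$ on the $\ell_1$-ball of radius $j-1$, which has at least $j^2$ sites. By (17), the laws $\mu_\Lambda$ are tight. They increase to the law of a field $Y$, which does not depend on the sequence of domains, and the finite-dimensional probabilities converge pointwise.

*Step 2: the assumptions.* Put $X_s=Y_s+V_s$, with independent uniform variables $V_s$. The field $X$ has continuous margins and is totally positive. It satisfies (A1), and it satisfies (A2) with

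$$k(x,x')=I(|\lfloor x\rfloor-\lfloor x'\rfloor|\le1),\qquad\lambda(\mathrm dx)=w^{I(x\ge1)}\,\mathrm dx,\qquad x,x'\geq0.$$

It satisfies (A3) because, for each mirror, the limit can be taken along domains symmetric about that mirror.

Take $K=[0,1)$, so that $k=1$ on $K\times K$. The box $\Lambda_n$ contains $\lfloor(n+1)/2\rfloor^2$ disjoint cells. Choosing one site with $Y>0$ in each of them, and using (17), bounds the probability in (2) by $2\cdot5^{-\lfloor(n+1)/2\rfloor^2}$. So (2) holds, and (3) holds with $a=\Pr(Y_0=0)$.

*Step 3: the lower bound.* Put $\varepsilon_j=\Pr(Y_0\ge j)=\Pr(X_0>j)$. The box $\Lambda=\{s:\|s\|_\infty<j\}$ has at most $4j^2$ sites. The pyramid $y_s=j-\|s\|_\infty$ on this box has weight $w^{|\Lambda|}$, and the total weight is at most $3^{|\Lambda|}$. Stochastic monotonicity gives $\varepsilon_j\ge(w/3)^{4j^2}$. Together with (17), this yields

$$j^2\le\log(1/\varepsilon_j)\le33j^2,\qquad j\ge1.$$

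If $\varepsilon_{j+1}<e^{-70j}\varepsilon_j$ for all large $j$, then $\log(1/\varepsilon_j)\ge35j^2-O(j)$, which contradicts the upper bound. Hence $\varepsilon_{j+1}\ge e^{-70j}\varepsilon_j$ for infinitely many $j$.

Finally, $Y_0\ge j+1$ implies $Y_{e_1}\ge j$. For these values of $j$, with $u_j=1-\varepsilon_j$, we obtain

$$\chi_{e_1}(u_j)\ge\frac{\varepsilon_{j+1}}{\varepsilon_j}\ge e^{-70j}\ge\exp\{-70\,T(u_j)^{1/2}\}.$$

By symmetry, $\chi_{e_2}=\chi_{e_1}$. ∎
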